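\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\N}{\mathbb N}
\newcommand{\diam}{\mathrm{diam}}

\title{The coarse block-cutvertex tree-decomposition\\ from the classical one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the coarse block-cutvertex theorem, by applying the classical theorem to a quotient of the graph.
\end{abstract}

\section{Introduction}

This note gives a short proof that every graph can be cut, in a tree-like way and along sets of bounded diameter, into pieces that sets of small diameter cannot cut much further. This is the counterpart of the block-cutvertex decomposition in coarse graph theory, which studies graphs through their large-scale metric properties~\cite{GP}. It was discovered independently by Albrechtsen and Georgakopoulos~\cite{AG} and by Balig\'acs, Bla\v{z}ej, Czy\.{z}ewska, Pilipczuk and Protopapas~\cite{BBCPP}.
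\medskip

Here the role of a cutvertex is played by a set $S$ of diameter at most~$d$. Even in a large grid such a set can cut off vertices in its vicinity, so these have to be disregarded. Following~\cite{AG}, we call $U\subseteq V(G)$ \emph{$(d,D)$-inseparable in $G$} if no set $S\subseteq V(G)$ with $\diam_G(S)\le d$ separates two vertices of $U$ that both have distance greater than $D$ from~$S$. We prove the following.

\begin{theorem}\label{thm:main}
For every $d\in\N$, every graph $G$, finite or infinite, has a tree-decomposition
\begin{enumerate}[label=\rm(\roman*)]
\item\label{itm:adh} whose adhesion sets have diameter at most $3d+2$ in $G$, and
\item\label{itm:bag} whose bags are $(d,d+1)$-inseparable in $G$.
\end{enumerate}
\end{theorem}

This implies the main result of~\cite{AG}, their Theorem~1.1, which has $5d+2$ and $2d+1$ in place of $3d+2$ and $d+1$. The constants above are those of \cite[Theorem~1]{BBCPP}, which is stated for finite graphs. Our contribution is the proof.

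Both earlier proofs assemble the decomposition by hand. In~\cite{AG}, near-components of annuli are contracted. As these can have large diameter, the blocks of the quotient must then be merged and trimmed. The shorter proof in~\cite{BBCPP} starts from the layering partition of~$G$. It shows that the classes form a tree, builds from it a second tree with three kinds of nodes, and verifies that this yields a tree-decomposition. Inseparability is then proved by cases, according to the position of $S$ relative to the two given vertices and their least common ancestor.

We observe that no tree needs to be built. \emph{Contract the classes of the layering partition that have small diameter, and leave all other vertices alone.} The ordinary block-cutvertex decomposition of this quotient is then already the desired one. The axioms of a tree-decomposition and property~\ref{itm:adh} are inherited from the classical theorem, and~\ref{itm:bag} reduces to one lemma with no case distinction.

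The ingredients are borrowed. The layering partition is due to Brandst\"adt, Chepoi and Dragan~\cite{BCD,CD}, and was used for tree-decompositions in~\cite{DG,BS}. The idea of cutting along its classes of diameter at most $3d+2$ comes from~\cite{BBCPP}, and the distance estimate in our Lemma~\ref{lem:cut} is the contrapositive of the one in their Lemmas~2 and~3. Looking at the blocks of a quotient is an idea of~\cite{AG}. What is new is the choice of a quotient whose blocks need no further processing. The only result we use without proof is the classical theorem.
\medskip

A variant about the intrinsic metric of the bags is obtained in \cite[Theorem~1.2]{AG} by thickening them. That step relies only on the bounds in \ref{itm:adh} and~\ref{itm:bag}, not on how the decomposition was found, so we do not repeat it.

We do not know whether the factor $3$ in \ref{itm:adh} is needed.

\begin{problem}
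Is there a $c<3$ such that Theorem~\ref{thm:main} holds with $cd+O(1)$ in~\ref{itm:adh}, if the bags only have to be $(d,D)$-inseparable for some $D$ depending on $d$?
\end{problem}

\section{Preliminaries}

Graphs may be infinite, and $0\in\N$. A set $S\subseteq V(G)$ \emph{separates} two vertices outside $S$ if they lie in different components of $G-S$. We do not distinguish between a component and its vertex set.

\subsection{Distances, diameter, and balls}

Distance in $G$ is denoted by $d_G$. The \emph{diameter} $\diam_G(U)$ of a set $U\subseteq V(G)$ is the supremum of $d_G(u,v)$ over all $u,v\in U$, and is $0$ if $U$ is empty. The \emph{ball} $B_G(o,n)$ consists of the vertices $v$ with $d_G(o,v)\le n$.

\subsection{Tree-decompositions}

A \emph{tree-decomposition} of $G$ consists of a tree $T$ and \emph{bags} $V_t\subseteq V(G)$, one for each node $t$ of $T$, subject to two conditions: the nodes whose bags contain any given vertex span a non-empty subtree of $T$, and any two adjacent vertices share a bag. Its \emph{adhesion sets} are the sets $V_s\cap V_t$ with $st\in E(T)$.

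We use the classical block-cutvertex decomposition in the following form; see e.g.\ \cite[Section~3.1]{Diestel}.

\begin{theorem}\label{thm:classical}
Every connected graph $H$ has a tree-decomposition in which each adhesion set is a single vertex, and no two vertices of a common bag are separated in $H$ by a third vertex.
\end{theorem}

The bags are the blocks and the cutvertices of $H$, and the tree joins each cutvertex to the blocks containing it. Neither this statement nor its usual proof requires $H$ to be finite.

\section{The construction}

In this section we prove Theorem~\ref{thm:main}. We define the quotient $H$, show that the separators relevant to~\ref{itm:bag} give rise to cutvertices of $H$, and then apply Theorem~\ref{thm:classical}.

It suffices to treat connected graphs $G$. Indeed, decompositions of the components can be combined by joining one node of each of their trees to a new node with an empty bag.

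\begin{construction}\label{con:H}
Fix a vertex $o$ of $G$, and write $B_n:=B_G(o,n)$. For $n\in\N$ and a component $C$ of $G-B_n$, let the \emph{rim} $\partial C$ be the set of vertices of $C$ at distance exactly $n+1$ from~$o$. Equivalently, these are the vertices of $C$ with a neighbour outside~$C$. The rims are pairwise disjoint, since any two lie at different distances from $o$ or in different components of the same $G-B_n$. (Together with $\{o\}$, they form the layering partition.)

Partition $V(G)$ into \emph{boxes} as follows. Every rim of diameter at most $3d+2$ in $G$ is a box, and every remaining vertex forms a box by itself. Let $H$ be the connected graph whose vertices are the boxes, two of them being adjacent if $G$ has an edge between them. Write $X(v)$ for the box containing~$v$.
\end{construction}

\begin{lemma}\label{lem:cut}
Let $S\subseteq V(G)$ with $\diam_G(S)\le d$, and suppose that $S$ separates two vertices $u,v$ that both have distance greater than $d+1$ from $S$. Then $X(u)$ and $X(v)$ are separated in $H$ by a third box.
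\end{lemma}

\begin{proof}
One of $u,v$, say $u$, lies in a component $K$ of $G-S$ that does not contain~$o$. Let $n\in\N$ be least with $S\subseteq B_n$. As $\diam_G(S)\le d$, every $s\in S$ satisfies $d_G(o,s)\ge n-d$. It follows that
\begin{equation}\label{eq:near}
\text{every $x\in K\cap B_{n+1}$ has distance at most $d+1$ from $S$.}
\end{equation}
Indeed, a shortest $x$--$o$ path has to leave $K$, so it contains some $s\in S$, and then
\[
d_G(x,s)=d_G(o,x)-d_G(o,s)\le (n+1)-(n-d)=d+1.
\]

By \eqref{eq:near} we have $u\notin B_{n+1}$. So $u$ lies in a component $C$ of $G-B_n$, but not in its rim. Since $C$ avoids $S$, we have $C\subseteq K$, and in particular $v\notin C$. Applying \eqref{eq:near} to the vertices of $\partial C$ gives
\[
\diam_G(\partial C)\le (d+1)+d+(d+1)=3d+2.
\]
Thus $\partial C$ is a box, and it contains neither $u$ nor $v$.

Every box that meets $C$ is contained in $C$. For if the rim of a component $C'$ of $G-B_m$ meets $C$, then $m\ge n$, and hence $C'\subseteq C$. So every $X(u)$--$X(v)$ path in $H$ steps from a box inside $C$ to a box outside $C$. As all edges of $G$ that leave $C$ start in $\partial C$, the former box is $\partial C$. Hence $\partial C$ separates $X(u)$ from $X(v)$ in~$H$.
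\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(T,(W_t : t\in V(T)))$ be the tree-decomposition of $H$ given by Theorem~\ref{thm:classical}, and put
\[
V_t:=\{v\in V(G)\mid X(v)\in W_t\}.
\]
These bags form a tree-decomposition of $G$, because $v$ appears at the same nodes as $X(v)$, and adjacent vertices of $G$ lie in equal or adjacent boxes. Every adhesion set is a single box, which proves~\ref{itm:adh}. If $u,v\in V_t$, then $X(u),X(v)\in W_t$, so no third box separates these two in~$H$. By Lemma~\ref{lem:cut}, this proves~\ref{itm:bag}.
\end{proof}

\begin{thebibliography}{9}

\bibitem{AG}
S.~Albrechtsen and A.~Georgakopoulos.
\newblock A coarse block-cutvertex tree-decomposition.
\newblock arXiv:2607.07030.

\bibitem{BBCPP}
J.~Balig\'acs, V.~Bla\v{z}ej, J.~Czy\.{z}ewska, Mi.~Pilipczuk, and E.~Protopapas.
\newblock A coarse block-cut tree theorem.
\newblock arXiv:2607.07111.

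\bibitem{BS}
E.~Berger and P.~Seymour.
\newblock Bounded-diameter tree-decompositions.
\newblock {\em Combinatorica}, 44:659--674, 2024.

\bibitem{BCD}
A.~Brandst\"adt, V.~Chepoi, and F.~F. Dragan.
\newblock Distance approximating trees for chordal and dually chordal graphs.
\newblock {\em J.\ Algorithms}, 30:166--184, 1999.

\bibitem{CD}
V.~Chepoi and F.~F. Dragan.
\newblock A note on distance approximating trees in graphs.
\newblock {\em European J.\ Combin.}, 21:761--766, 2000.

\bibitem{Diestel}
R.~Diestel.
\newblock {\em Graph Theory}.
\newblock Springer, 5th edition, 2017.

\bibitem{DG}
Y.~Dourisboure and C.~Gavoille.
\newblock Tree-decompositions with bags of small diameter.
\newblock {\em Discrete Math.}, 307:2008--2029, 2007.

\bibitem{GP}
A.~Georgakopoulos and P.~Papasoglu.
\newblock Graph minors and metric spaces.
\newblock {\em Combinatorica}, 45:33, 2025.

\end{thebibliography}

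\end{document}
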